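\documentclass{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\Z}{\mathcal{Z}}

\title{A Short Proof that Private Prediction Markets\\ Can Have Bounded Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Frongillo and Waggoner proposed a prediction market designed to combine differential privacy, precise prices, and incentives to trade with a budget that does not depend on the number of participants.
Their analysis follows a fictitious noise trader through a sequence of growing markets.
We give a short, self-contained proof of the same four guarantees, with a slightly smaller budget, using one market whose price sensitivity falls slowly over time.
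Noise cannot save a participant more than it distorts the prices, so a single estimate yields both precision and the budget.
We also show that the mechanism has to be changed: under the logarithmic market scoring rule, the original way of passing from one market to the next has unbounded loss.
\end{abstract}

\section{Introduction}

A prediction market sells securities tied to a future event and reports their prices as a forecast.
Since prices respond to trades, an observer can learn what each participant bought.
Waggoner, Frongillo, and Abernethy~\cite{wfa} made such markets \emph{differentially private} by publishing a noisy market state.
Participants can profit from the noise, however, and Cummings, Pennock, and Vaughan~\cite{cpv} showed that a broad class of private markets therefore has unbounded loss.

Frongillo and Waggoner~\cite{fw} proposed to escape this barrier with a small transaction fee, which pays both for the noise and for enlarging the market as participants arrive.
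Their main theorem asserts privacy, precision, incentives to trade, and a constant budget.
The proof attributes the noise to a fictitious trader, matches each of her purchases with a later sale, and bounds the loss on every such pair.
A separate concentration argument gives precision.
Markets of growing size are then chained together, and an induction shows that each finances the next.

In this paper, we obtain the four guarantees from two short lemmas.
The first compares each payment with what it would have been without noise.
The key idea is that a participant who buys at most one share, at prices that are wrong by at most $\alpha/2$, saves at most $\alpha/2$.
Half of a fee of $\alpha$ covers this saving, and the other half is left to pay for growth.
The comparison is deterministic, so it does not matter how participants react to the noise.
The second lemma bounds the total amount, over all time, by which price errors exceed $\alpha/2$.
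It takes one exponential moment, and it gives precision and the budget together.
No noise trader or induction over markets is needed.

Our mechanism differs from that of~\cite{fw} in how it grows: we run one market and keep its \emph{shares} when the price sensitivity changes, whereas they restart at the old \emph{prices}.
A change is unavoidable.
Section~\ref{sec:matching} shows that the budget claim of~\cite{fw} is false for their mechanism as written.
The statement to be proved is therefore that some market attains their guarantees, and we prove this for the same cost functions, with the same fee, and within their explicit budget.

\section{Setting}

We use the model of~\cite{fw}.
An outcome $z \in \Z$ will be observed, and $\phi:\Z\to\reals^d$ lists the bounded payoffs of $d$ securities.
Participants $t=1,\dots,T$ arrive in order, and the designer does not know $T \ge 1$.
Participant $t$ buys a bundle $dq^t\in\reals^d$ with $\|dq^t\|_1\le 1$, which later pays her $dq^t\cdot\phi(z)$.
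The \emph{true state} is $q^t=\sum_{s\le t}dq^s$, with $q^0=0$.

\medskip\noindent\textbf{Cost function.}
We are given a differentiable convex function $C_1:\reals^d\to\reals$, normalized so that $C_1(0)=0$, with price sensitivity at most $1$ and worst-case loss at most $B_1>0$.
That is, for all $x,y,z$,
\[
  \|\nabla C_1(x)-\nabla C_1(y)\|_1\le\|x-y\|_1
  \qquad\text{and}\qquad
  x\cdot\phi(z)-C_1(x)\le B_1 .
\]

\medskip\noindent\textbf{Price sensitivity.}
For $\lambda>0$ let $C_\lambda(q)=C_1(\lambda q)/\lambda$. Then
\begin{align}
  \|\nabla C_\lambda(q)-\nabla C_\lambda(q')\|_1 &\le \lambda\|q-q'\|_1, \label{eq:lip}\\
  q\cdot\phi(z)-C_\lambda(q) &\le B_1/\lambda, \label{eq:wcl}\\
  C_\mu(q) &\le C_\lambda(q) \qquad\text{for } 0<\mu\le\lambda. \label{eq:mono}
\end{align}
The first two inequalities are the assumptions rescaled.
The third holds because convexity and $C_1(0)=0$ give $C_1(\mu q)\le\frac{\mu}{\lambda}C_1(\lambda q)$.
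At state $q$ the \emph{prices} are $\nabla C_\lambda(q)$, and a bundle $r$ costs
\begin{equation}\label{eq:cost}
  C_\lambda(q+r)-C_\lambda(q)=\int_0^1 r\cdot\nabla C_\lambda(q+ur)\,du .
\end{equation}

\subsection{Prior work}

Fix $\alpha,\epsilon>0$ and $0<\gamma\le 1$.
In the terms defined below, the main theorem of Frongillo and Waggoner~\cite[Theorem~3]{fw} asserts $\epsilon$-differential privacy, $(\alpha,\gamma)$-precision, $2\alpha$-incentive, and designer budget
\begin{equation}\label{eq:target}
  B^*=\frac{72\sqrt2\,B_1 d\,\Lambda^2}{\alpha\epsilon},
  \qquad\text{where}\qquad
  \Lambda=\ln\frac{4608\sqrt2\,B_1d^2}{\gamma\alpha^2\epsilon}.
\end{equation}
We take from them the fee, the idea that it can finance growth, and the incentive argument.
They also suggested, as future work, replacing their stages by continuously growing liquidity in the style of Abernethy et al.~\cite{aflv}; see also Othman and Sandholm~\cite{os}.
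Our mechanism follows that suggestion.

Our noise is a variant of the binary tree mechanism of Dwork et al.~\cite{dnpr} and Chan, Shi, and Song~\cite{css}, the latter of whom also treat an unknown horizon.
The telescoping sum in Lemma~\ref{lem:loss} is the standard one for Follow-the-Regularized-Leader with a decreasing learning rate (see, e.g.,~\cite{op}).
In later work, Goyal and Ramseyer~\cite{gr} price the arbitrage created by per-trade noise, and Nueve et al.~\cite{nnfw} use fees to support changing liquidity without privacy.
We do not rely on any of these results as a black box.

\subsection{Desiderata}

After trade $t$, the market publishes a noisy state $\hat q^t$ and the corresponding prices $\hat p^t$.
We write $p^t$ for the prices it would quote after the same trades without noise.
As in~\cite{fw}, a participant's trade and payments are hidden from the others.

\begin{definition}[Privacy]
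A market is \emph{$\epsilon$-differentially private} if replacing one trade in a sequence $dq^1,\dots,dq^T$ multiplies the probability of any event concerning $\hat q^1,\dots,\hat q^T$ by at most $e^\epsilon$.
\end{definition}

\begin{definition}[Precision]
A market has \emph{$(\alpha,\gamma)$-precision} if, for each sequence of trades, the probability that $\|\hat p^t-p^t\|_1>\alpha$ for some $t$ is at most $\gamma$.
\end{definition}

\begin{definition}[Incentives]
A market has \emph{$\beta$-incentive} if a participant who believes the expected payoff vector to be $p$, and faces prices $\hat p$ with $\|p-\hat p\|_\infty>\beta$, always has a trade whose expected profit after fees is positive.
\end{definition}

\begin{definition}[Budget]
The designer's \emph{loss} $L$ is the total payout $q^T\cdot\phi(z)$ minus everything the participants pay, fees included.
A market has \emph{designer budget $B$} if $\E L\le B$ for every $z$ and every strategy of the participants.
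A strategy may be randomized, and may choose each trade, and when to stop, using all earlier trades and published states.
\end{definition}

\section{The Cost of Noise and Growth}

We first bound the loss for arbitrary noise and any nonincreasing sequence of price sensitivities.

\begin{lemma}[Loss bound]\label{lem:loss}
Let $\lambda_1\ge\lambda_2\ge\dots>0$.
Suppose that participant $t$ is shown the state $\hat q^{t-1}=q^{t-1}+w^t$ and pays
\begin{equation}\label{eq:pay}
  \alpha+C_{\lambda_t}(\hat q^{t-1}+dq^t)-C_{\lambda_t}(\hat q^{t-1}).
\end{equation}
Then for all $T\ge 1$, all trades, all vectors $w^t$, and all outcomes,
\[
  L\le\frac{B_1}{\lambda_T}+\sum_{t=1}^T\lambda_t\|w^t\|_1-\alpha T .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:lip}, \eqref{eq:cost}, and $\|dq^t\|_\infty\le1$, replacing $\hat q^{t-1}$ with $q^{t-1}$ changes the payment \eqref{eq:pay} by at most $\lambda_t\|w^t\|_1$.
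After these replacements, the payments other than fees add up to
\[
  \sum_{t=1}^T\bigl[C_{\lambda_t}(q^t)-C_{\lambda_t}(q^{t-1})\bigr]
  =C_{\lambda_T}(q^T)+\sum_{t=1}^{T-1}\bigl[C_{\lambda_t}(q^t)-C_{\lambda_{t+1}}(q^t)\bigr]
  \ge q^T\cdot\phi(z)-\frac{B_1}{\lambda_T},
\]
by \eqref{eq:wcl} and \eqref{eq:mono}.
The fees add up to $\alpha T$.
\end{proof}

In particular, for fixed $T$ and constant $\lambda$, any noise with $\lambda\E\|w^t\|_1\le\alpha$ gives $\E L\le B_1/\lambda$.
This replaces the noise trader analysis of~\cite[Section~3]{fw}.

\section{Constant Budget in a Single Market}

\subsection{Mechanism and result}

With $\Lambda$ as in \eqref{eq:target}, participant $t$ pays according to \eqref{eq:pay}, using the price sensitivity
\[
  \lambda_t=\frac{\alpha\epsilon}{24\,d\,\ell_t^2},
  \qquad\text{where}\qquad
  \ell_t=\max\Bigl\{2|\Lambda|,\ \log_2\frac{2t}{\gamma}\Bigr\}\ge1 .
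\]
She faces the prices $\hat p^{t-1}=\nabla C_{\lambda_t}(\hat q^{t-1})$, and $p^{t-1}=\nabla C_{\lambda_t}(q^{t-1})$.
It remains to choose the noise $w^t=\hat q^{t-1}-q^{t-1}$.

\medskip\noindent\textbf{Noise.}
A \emph{block} is an integer interval $I=[\,i2^j,(i+1)2^j)$ with $i\ge1$ and $j\ge0$.
Its members are obtained by appending $j$ binary digits to $i$, so they all have the same number of digits, which we call $k(I)$.
An integer with $k$ digits lies in exactly $k$ blocks, one for each nonempty prefix.

For $t\ge1$ and $m=\lfloor\log_2t\rfloor$, split $[1,2^m)$ into the $m$ blocks $[2^j,2^{j+1})$.
Split $[2^m,t)$ into blocks of decreasing length, one for each nonleading $1$ in the binary expansion of $t$.
This gives a partition $P_t$ of $[1,t)$ into at most $2m\le2\ell_t$ blocks, each with $k(I)\le m+1\le\ell_t$.

Independently for each block $I$, draw $\xi^I\in\reals^d$ with independent Laplace coordinates of scale $2k(I)/\epsilon$.
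(The Laplace density of scale $\sigma$ is $e^{-|x|/\sigma}/(2\sigma)$.)
Set
\[
  w^t=\sum_{I\in P_t}\xi^I .
\]
Note that $w^1=0$.

\begin{theorem}\label{thm:main}
For all $\alpha,\epsilon>0$ and $0<\gamma\le1$, this market is $\epsilon$-differentially private, has $(\alpha,\gamma)$-precision, and has designer budget
\[
  B=\frac{96\,B_1d\,\Lambda^2}{\alpha\epsilon}\le B^* .
\]
It has $2\alpha$-incentive provided $\lambda_1\le2\alpha$, and so whenever $\epsilon\le48d\max\{1,4\Lambda^2\}$.
\end{theorem}

\noindent\textbf{Range of parameters.}
The proviso excludes only very large $\epsilon$, and a stronger one is implicit in~\cite{fw}.
If $\mu_1$ is the sensitivity of their first stage, their incentive proof uses $\mu_1<\alpha$ and their budget proof uses $B_1/\mu_1\le B^*$.
Together these force $\epsilon<72\sqrt2\,d\Lambda^2\le192\,d\Lambda^2$.
Some proviso is necessary, since $B^*=0$ at the value of $\epsilon$ for which $\Lambda=0$.
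If some $\phi(z)$ is more than $2\alpha$ from the initial prices in a coordinate, then $2\alpha$-incentive gives the first participant a positive profit at that $z$, which rules out a budget of $0$.

\subsection{Proof: privacy, precision, incentives, budget}

Write $x^+=\max\{x,0\}$, and define the \emph{total excess}
\[
  X=\sum_{t\ge1}\Bigl(\lambda_t\|w^t\|_1-\frac\alpha2\Bigr)^+ .
\]
This random variable is a function of the noise alone.

\begin{lemma}[Noise bound]\label{lem:noise}
$\E X\le\alpha\gamma/2$.
\end{lemma}

\begin{proof}
Let $u_t=\frac{\epsilon}{4\ell_t}\|w^t\|_1-3d\ell_t$.
The $t$th term of $X$ equals $\alpha u_t^+/(6d\ell_t)$, which is at most $\alpha e^{u_t}/6$.
By the triangle inequality, $\|w^t\|_1$ is bounded by a sum of at most $2d\ell_t$ independent exponential variables, each with mean at most $2\ell_t/\epsilon$.
Any such variable $Y$ satisfies $\E e^{\theta Y}=1/(1-\theta\E Y)\le2$ for $\theta=\epsilon/(4\ell_t)$.
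Since $e^3>16$,
\[
  \E e^{u_t}\le2^{2d\ell_t}e^{-3d\ell_t}\le4^{-\ell_t}\le\frac{\gamma^2}{4t^2}.
\]
Summing over $t$ gives $\E X\le\alpha\gamma^2\pi^2/144\le\alpha\gamma/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Privacy.}
The published states are sums of the vectors $\xi^I+\sum_{s\in I}dq^s$ for blocks $I\subseteq[1,T]$, so it suffices to consider the joint density of these vectors.
Suppose we replace $dq^s$, where $s$ has $k$ binary digits.
At most $k$ of the vectors are shifted, each by at most $2$ in $\|\cdot\|_1$, and each of them has noise of scale $2k/\epsilon$.
The density therefore changes by a factor of at most $(e^{\epsilon/k})^k=e^\epsilon$.

\medskip\noindent\textbf{Precision.}
By \eqref{eq:lip}, $\|\hat p^{t-1}-p^{t-1}\|_1\le\lambda_t\|w^t\|_1$.
If the left side exceeds $\alpha$ for some $t$, then $X>\alpha/2$.
By Lemma~\ref{lem:noise} and Markov's inequality, this has probability at most $\gamma$.

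\medskip\noindent\textbf{Incentives.}
If $\|p-\hat p^{t-1}\|_\infty>2\alpha$, some signed coordinate vector $r$ has $r\cdot(p-\hat p^{t-1})>2\alpha$.
By \eqref{eq:lip} and \eqref{eq:cost}, participant $t$ pays at most $\alpha+r\cdot\hat p^{t-1}+\lambda_t/2$ for $r$.
As $\lambda_t\le\lambda_1\le2\alpha$, this is less than her expected payoff $r\cdot p$.

\medskip\noindent\textbf{Budget.}
Because $w^1=0$, we have $\sum_{t\le T}\lambda_t\|w^t\|_1\le(T-1)\alpha/2+X$.
Lemma~\ref{lem:loss} then gives
\[
  L\le\Bigl(\frac{B_1}{\lambda_T}-\frac{\alpha T}{2}\Bigr)+\Bigl(X-\frac\alpha2\Bigr),
\]
however the trades and $T$ are chosen.
The second bracket has expectation at most $0$ by Lemma~\ref{lem:noise}.
We check that the first is at most $B$ for every $T$.
If $\ell_T=2|\Lambda|$, then $B_1/\lambda_T=B$.
Otherwise $\ell_T=\log_2(2T/\gamma)>2\Lambda$.
Using $\ln2>\frac12+\frac16$ and $e^x\ge x^2$ for $x\ge0$, we get
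\[
  T=\frac\gamma2\,2^{\ell_T}
  \ge\frac\gamma2\,e^{\Lambda}\Bigl(\frac{\ell_T}{6}\Bigr)^2
  =\frac{64\sqrt2\,B_1d^2\ell_T^2}{\alpha^2\epsilon}
  \ge\frac{48\,B_1d\,\ell_T^2}{\alpha^2\epsilon}
  =\frac{2B_1}{\alpha\lambda_T},
\]
so the first bracket is at most $0$.
Hence $\E L\le B$, and $B\le B^*$ because $96<72\sqrt2$.
\end{proof}

\section{Price Matching and Online Learning}\label{sec:matching}

This section is not needed for Theorem~\ref{thm:main}.
It explains why we did not keep the mechanism of~\cite{fw}.

That mechanism charges the fee $\alpha$ and runs in stages.
Stage $k$ admits $T_k=4^{k-1}T_1$ participants and has price sensitivity
\[
  \mu_k=\frac{2^{-k}\alpha\epsilon}{4\sqrt2\,d\,h_k\ln(2^{k+1}T_kd/\gamma)},
  \qquad h_k=\lceil\log_2T_k\rceil .
\]
At any time, the noise contributed by stage $k$ is a sum of at most $h_k$ Laplace vectors of scale $2h_k/\epsilon$.
Each stage opens at the last published prices of its predecessor.
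The analysis in~\cite{fw} applies the loss bound $B_1/\mu_k$ to every stage.
That bound is valid for a market opened at state $0$, but it can fail for one opened at extreme prices.

\begin{proposition}\label{prop:matching}
Let $d=1$ and $\phi(z)=z\in\{0,1\}$, and take the logarithmic market scoring rule $C_1(x)=\frac14\ln\frac{1+e^{4x}}2$, which has price sensitivity $1$ and $B_1=\frac14\ln2$.
For every $\alpha<1/6$, every $\epsilon$ and $\gamma$, and every $T_1\ge2$, the staged market has no finite designer budget.
\end{proposition}

\begin{proof}
In stage $k$ the price is $f(\mu_k\hat q)$, where $f(x)=1/(1+e^{-4x})$.
This function is strictly increasing and $1$-Lipschitz, and $1-e^{-4x}\le f(x)\le1$.
Matching prices therefore preserves the scaled state $\mu_k\hat q$ from one stage to the next.
At any time, the scaled state is the sum of the trades, each multiplied by the sensitivity of its stage, plus a noise term $\eta$ with
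\[
  \E|\eta|\le\sum_{j\ge1}\mu_j\,\frac{2h_j^2}{\epsilon}\le\sum_{j\ge1}2^{-j}\alpha=\alpha .
\]
Here we used $h_j\le\log_2(2T_j)\le2\sqrt2\ln(2T_j)$.

Fix $k$ and put $n=T_k$.
Let all trades before stage $k$ be zero.
Let the $n$ participants of stage $k$ each buy one share, let the next $2n$ each sell one share, and then stop.
Take $z=0$, so that shares pay nothing.
The designer collects at most $n$ from the buyers and at most $4\alpha n$ in fees.
Since $\mu_k\ge2\mu_{k+1}$, the expected amount paid to the sellers is at least
\[
  \int_0^{2n}f(\mu_kn-\mu_{k+1}s)\,ds-2\alpha n
  \ge\int_0^{2n}\bigl(1-e^{-4\mu_{k+1}(2n-s)}\bigr)\,ds-2\alpha n
  \ge2n-\frac1{4\mu_{k+1}}-2\alpha n .
\]
Thus $\E L\ge(1-6\alpha)n-1/(4\mu_{k+1})$.
This tends to infinity with $k$, because $n=\Theta(4^k)$ and $1/\mu_{k+1}=O(k^22^k)$.
\end{proof}

The example has a known counterpart under the correspondence between markets and online learning~\cite{acv}, in which price sensitivity is the learning rate.
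Ignoring noise, keeping the shares gives the scaled state $\lambda_t\sum_{s<t}dq^s$, as in Follow-the-Regularized-Leader.
Keeping the prices gives $\sum_{s<t}\lambda_s\,dq^s$, as in mirror descent.
Orabona and P\'al~\cite[Theorem~4]{op} showed that entropic mirror descent with a decreasing learning rate can suffer linear regret, and Proposition~\ref{prop:matching} is the same phenomenon in a market.

\section{Summary and Future Directions}

We showed that a single market attains the privacy, precision, incentive, and budget guarantees of~\cite{fw}.
The loss caused by noise is at most the sum of the price error bounds, so a fee of the same order as the precision pays for it.
The market also stays more responsive: its price sensitivity decays like $1/\log^2t$, compared with $1/(\sqrt t\log^2t)$ for the staged market.

Two questions remain.
First, when $\lambda_t$ decreases, our prices can drift slightly even after a zero trade.
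Can the budget \eqref{eq:target} be attained without such drift?
Second, we have not treated the extension to kernel markets sketched in~\cite{fw}.
Since Lemma~\ref{lem:loss} assumes nothing about the distribution of the noise, it may help to simplify that setting too.

\begin{thebibliography}{11}

\bibitem{acv}
J.~Abernethy, Y.~Chen, and J.~Wortman Vaughan.
Efficient market making via convex optimization, and a connection to online learning.
\emph{ACM Transactions on Economics and Computation}, 1(2), 2013.

\bibitem{aflv}
J.~Abernethy, R.~Frongillo, X.~Li, and J.~Wortman Vaughan.
A general volume-parameterized market making framework.
In \emph{ACM EC}, 2014.

\bibitem{css}
T.-H.~H. Chan, E.~Shi, and D.~Song.
Private and continual release of statistics.
\emph{ACM Transactions on Information and System Security}, 14(3), 2011.

\bibitem{cpv}
R.~Cummings, D.~M. Pennock, and J.~Wortman Vaughan.
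The possibilities and limitations of private prediction markets.
In \emph{ACM EC}, 2016. arXiv:1602.07362.

\bibitem{dnpr}
C.~Dwork, M.~Naor, T.~Pitassi, and G.~N. Rothblum.
Differential privacy under continual observation.
In \emph{STOC}, 2010.

\bibitem{fw}
R.~Frongillo and B.~Waggoner.
Bounded-loss private prediction markets.
In \emph{NeurIPS}, 2018. arXiv:1703.00899.

\bibitem{gr}
M.~Goyal and G.~Ramseyer.
Pricing personalized preferences for privacy protection in constant function market makers.
arXiv:2309.14652, 2023.

\bibitem{nnfw}
E.~Nueve, B.~Nguyen, R.~Frongillo, and B.~Waggoner.
Adaptive liquidity in prediction markets via online learning.
arXiv:2605.09599, 2026.

\bibitem{op}
F.~Orabona and D.~P\'al.
Scale-free online learning.
\emph{Theoretical Computer Science}, 716, 2018. arXiv:1601.01974.

\bibitem{os}
A.~Othman and T.~Sandholm.
Profit-charging market makers with bounded loss, vanishing bid/ask spreads, and unlimited market depth.
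In \emph{ACM EC}, 2012.

\bibitem{wfa}
B.~Waggoner, R.~Frongillo, and J.~Abernethy.
A market framework for eliciting private data.
In \emph{NeurIPS}, 2015.

\end{thebibliography}

\end{document}
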